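\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}

\def\irr#1{{\rm Irr}(#1)}
\def\irrp#1{{\rm Irr}_{\pi}(#1)}
\def\cent#1#2{{\bf C}_{#1}(#2)}
\def\norm#1#2{{\bf N}_{#1}(#2)}
\def\GF#1{{\rm GF}(#1)}
\def\sbs{\subseteq}
\def\Prob{\mathbb P}
\def\Exp{\mathbb E}

\begin{document}

\title[The $\rho$-$\sigma$ problem for $\pi$-degrees]{On the $\rho$-$\sigma$ problem\\ for characters of $\pi$-degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group and $\pi$ a set of primes, and consider the irreducible characters of $G$ whose degree is a $\pi$-number. Let $\rho_\pi(G)$ be the set of primes dividing one of these degrees, and $\sigma_\pi(G)$ the largest number of primes dividing a single one. Extending Huppert's $\rho$-$\sigma$ problem, A. Moret\'o asked whether $|\rho_\pi(G)|$ is bounded in terms of $\sigma_\pi(G)$. We prove that there is an absolute constant $\gamma$ such that $|\rho_\pi(G)|\le\gamma\,\sigma_\pi(G)$ whenever $G$ is $\pi$-solvable. A linear $\rho$-$\sigma$ theorem follows for the characters of a solvable group that are invariant under a coprime action. For arbitrary finite groups we show that the answer is negative: if $\pi$ consists of the primes larger than $3$, then $|\rho_\pi(G)|$ can be arbitrarily large while $\sigma_\pi(G)=2$.
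\end{abstract}

\maketitle

\section{Introduction}

A recurring theme in the character theory of finite groups is that the primes dividing the character degrees cannot be kept apart: if there are many of them, then many occur together in one degree. To make this precise, one writes $\rho(G)$ for the set of primes that divide $\chi(1)$ for some $\chi\in\irr G$, and $\sigma(G)$ for the largest number of distinct primes dividing a single $\chi(1)$. Huppert's \emph{$\rho$-$\sigma$ problem} asks for bounds on $|\rho(G)|$ in terms of $\sigma(G)$.

For solvable groups, the first bound was found by Isaacs \cite{Is2}, and the first linear bound by Gluck and Manz \cite{GM}. Later work gave $|\rho(G)|\le 3\sigma(G)+2$ (see \cite[Section 17]{MW}) and $|\rho(G)|\le 3\sigma(G)$ (\cite{ADP,LY}). A linear bound for all finite groups was obtained by Casolo and Dolfi \cite{CD}.

Much less is known when only some of the characters are allowed. Given a set of primes $\pi$, let $\irrp G$ be the set of irreducible characters of $G$ whose degree is a $\pi$-number, and define $\rho_\pi(G)$ and $\sigma_\pi(G)$ as above with $\irrp G$ in place of $\irr G$. Lewis, McVey, Moret\'o and Sanus \cite{LMMS} showed that the prime graph of these degrees has at most two connected components if $G$ is $\pi$-solvable, and for solvable $G$ a group-theoretic description of $\rho_\pi(G)$ follows from a theorem of Navarro, Rizo and Sanus \cite{NRS}. In \cite[Question 5.4]{Mo}, Moret\'o asks whether there is a function $f$ such that $|\rho_\pi(G)|\le f(\sigma_\pi(G))$, and whether one can even take $f(x)=3x$. To our knowledge, no such function was known even for solvable groups.

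Our main result gives a linear bound which is uniform in $\pi$.

\begin{thmA}
{\sl There is an absolute constant $\gamma$ such that $|\rho_\pi(G)|\le\gamma\,\sigma_\pi(G)$ for every set of primes $\pi$ and every finite $\pi$-solvable group $G$.}
\end{thmA}

In particular, this applies to all solvable groups. It also has the following consequence.

\begin{corB}
{\sl Let a finite group $A$ act coprimely on a finite solvable group $G$, and let $\rho$ be the set of primes dividing the degree of some $A$-invariant irreducible character of $G$. Then one of these degrees is divisible by at least $|\rho|/\gamma$ distinct primes.}
\end{corB}

Without a hypothesis on $G$, however, Moret\'o's function does not exist.

\begin{thmC}
{\sl Let $p$ and $q$ be distinct primes, and let $\pi$ be the set of all other primes. There is a constant $b=b(p,q)$ such that, for every $n$, some finite group $G$ satisfies $\sigma_\pi(G)\le b$ and $|\rho_\pi(G)|\ge n$. If $\{p,q\}=\{2,3\}$, then one can take $b=2$.}
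\end{thmC}

The usual approach to the $\rho$-$\sigma$ problem looks for long orbits of $G$ on a module. Here one may only use the vectors fixed by a Hall $\pi'$-subgroup $K$, and these can be very few. We start instead from the argument by which Akhlaghi, Casolo, Dolfi, Khedri and Pacifici \cite{ACDKP} prove that the character degree graph of a solvable group has a bipartite complement. They take a minimal normal subgroup $X$ such that some prime is lost in $G/X$. If a second prime $r$ is not adjacent to it, then every nonprincipal character of $X$ is fixed by \emph{exactly one} Sylow $r$-subgroup of the acting group, and this condition essentially forces a semilinear action.

We replace the Sylow $r$-subgroups by the Hall $(\pi'\cup\{r\})$-subgroups containing $K$, and the ``exactly one'' condition by a quantitative version of it (Lemma~\ref{key}). If the acting group has large Fitting height then, up to a small error, a suitable random vector is not much more likely to be fixed by exactly one of these subgroups than by none. The errors are summable, so each prime has a fixed positive chance of dividing the degree that we construct. As in \cite{GM}, we rely on bounds for fixed spaces in primitive linear groups; as in \cite{NW,NRS}, characters of $\pi$-degree are counted by a theorem of Wolf.

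We should add that the constant $\gamma$ given by the proof is very large, so Theorem~A says nothing new when $\pi$ is the set of all primes. Moret\'o also asks whether $\gamma=2$ works for solvable groups, and we do not decide this.

\section{Notation and preliminary results}

All groups and modules are finite, $\pi(n)$ is the set of prime divisors of $n$, and logarithms are in base $2$ unless another base is shown. For a solvable group $H$ we write $h(H)$ for the Fitting height, and $H^{[i]}$ for the smallest normal subgroup such that $h(H/H^{[i]})\le i$. The stabilizer in $H$ of a vector or point $v$ is $H_v$.

Standard facts on Clifford theory and coprime action are used without comment (see \cite{Is}). We recall that a $G$-invariant linear character of a normal $t$-subgroup of $G$ extends to $G$ as soon as it extends to a Sylow $t$-subgroup, and that the extension can be chosen of $t$-power order.

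Let $G$ be $\pi$-solvable, with a fixed Hall $\pi'$-subgroup $K$. For $\Sigma\sbs\pi$ the group $G$ is $(\pi'\cup\Sigma)$-separable, so Hall's theorems hold for $\pi'\cup\Sigma$. We set
\[
\Omega_\Sigma(G)=\{J\mid J \text{ is a Hall $(\pi'\cup\Sigma)$-subgroup of $G$ and } K\le J\},
\]
and write $\Omega_r(G)$ when $\Sigma=\{r\}$. The solvable group $\norm GK/K$ acts on $\Omega_r(G)$. We denote by $h_r(G)$ the Fitting height of the permutation group that it induces, and by $L_r(G)$ the subgroup generated by the members of $\Omega_r(G)$. The same notation is used for subgroups containing $K$ and, with the image of $K$, for their factor groups.

\begin{lemma}\label{hall}
With this notation, the following hold.
\begin{enumerate}[\upshape (a)]
\item If $J_1,J_2\in\Omega_\Sigma(G)$, then $J_1^x=J_2$ for some $x\in\norm GK\cap\langle J_1,J_2\rangle$.
\item Let $K\le U\le G$ and $r\in\pi$. Then $r\nmid|G:U|$ if and only if $U$ contains a member of $\Omega_r(G)$. In this case $\Omega_r(U)$ is the set of such members, and $h_r(U)\le h_r(G)$.
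\item If $X\trianglelefteq G$, then $\Omega_r(G)$ maps onto $\Omega_r(G/X)$, and $h_r(G/X)\le h_r(G)$.
\item If $\Omega_s(G)=\{J_s\}$ and $J\in\Omega_\Sigma(G)$, then $JJ_s\in\Omega_{\Sigma\cup\{s\}}(G)$. If $\Omega_s(G)=\{J_s\}$ for all $s\in\Sigma$, then $K\prod_{s\in\Sigma}J_s$ is the only member of $\Omega_\Sigma(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $y\in\langle J_1,J_2\rangle$ with $J_1^y=J_2$. Then $K^y$ and $K$ are conjugate in $J_2$, which gives (a). Parts (b) and (c) follow from Hall's theorems and from the fact that $\norm GK$ maps onto $\norm{G/X}{KX/X}$. For (d), a Hall $(\pi'\cup\Sigma\cup\{s\})$-subgroup containing $J$ also contains $J_s$, and the indices of $J$ and $J_s$ in it are coprime. The last claim follows in the same way.
\end{proof}

For $\Sigma\sbs\pi$, let $n_\Sigma(G)$ be the number of $\chi\in\irrp G$ such that $\pi(\chi(1))\cap\Sigma=\emptyset$. We need Wolf's theorem that, in a $\tau$-separable group with Hall $\tau$-subgroup $J$, the irreducible characters of $\tau'$-degree are as many as those of the normalizer of $J$. For $\tau=\pi'\cup\Sigma$ it reads as follows.

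\begin{lemma}[{\cite{Wo}; see also \cite{NW}}]\label{wolf}
If $G$ is $\pi$-solvable, $\Sigma\sbs\pi$ and $J\in\Omega_\Sigma(G)$, then $n_\Sigma(G)=|\irr{\norm GJ/J'}|$.
\end{lemma}

Let $\Theta$ be a finite subset of $\pi$. By inclusion-exclusion, the numbers $n_\Sigma(G)$ for $\Sigma\sbs\Theta$ determine how many $\chi\in\irrp G$ have any prescribed value of $\pi(\chi(1))\cap\Theta$. A first use of this remark is a substitute for Gallagher's theorem.

\begin{lemma}\label{transfer}
Let $G$ be $\pi$-solvable, and let $X$ be an elementary abelian normal $t$-subgroup of $G$, where $t\in\pi$. Let $\lambda\in\irr X$ be nonprincipal and $K$-invariant, set $I=I_G(\lambda)$, and assume that $\lambda$ extends to $X\norm IK$. Then, for every $\xi\in\irrp{I/X}$, there exists $\chi\in\irrp G$ such that $\chi(1)$ is divisible by $|G:I|$ and by every prime in $\pi(\xi(1))\setminus\{t\}$.
\end{lemma}

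\begin{proof}
Since $|G:I|$ is a $\pi$-number, the Clifford correspondence allows us to assume that $G=I$. Factoring out $\ker\lambda$, we may also assume that $X$ is central of order $t$.

Let $\Sigma\sbs\pi\setminus\{t\}$, $J\in\Omega_\Sigma(G)$ and $N=\norm GJ$, so that $N/X$ is the normalizer of $JX/X$. By the Frattini argument $N=J\norm NK$, hence $\norm NK$ contains a Sylow $t$-subgroup of $N$. Thus $\lambda$, and with it every character of $X$, extends to a linear character of $N/J$. Gallagher's theorem and Lemma~\ref{wolf} give
\[
n_\Sigma(G)=|\irr{N/J'}|=t\,|\irr{N/XJ'}|=t\,n_\Sigma(G/X).
\]
The $t-1$ nonprincipal characters of $X$ are Galois conjugate, so exactly $n_\Sigma(G/X)$ of the characters counted by $n_\Sigma(G)$ lie over $\lambda$. By inclusion-exclusion, some $\chi\in\irrp G$ over $\lambda$ satisfies $\pi(\chi(1))\setminus\{t\}=\pi(\xi(1))\setminus\{t\}$.
\end{proof}

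Finally, we record what is needed about primitive linear groups.

\begin{lemma}\label{primitive}
Let the solvable group $L$ act faithfully, irreducibly and primitively on a vector space $W$. Then $|W|=q^d$ for a prime power $q$ and an integer $d\ge1$ such that the following hold.
\begin{enumerate}[\upshape (a)]
\item $L$ has normal subgroups $U\le A$ such that $U$ and $L/A$ are cyclic of order at most $q$, and $|A:U|\le 2^{6(\log d)^2}$.
\item $|\cent Wg|\le|W|^{3/4}$ for every $1\ne g\in L$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Theorem 2.1]{YVV}, there are normal subgroups $U\le F\le A$ of $L$ such that $U$ and $L/A$ are cyclic, $|F/U|=e^2$, and $A/F$ acts faithfully on $F/U$. Moreover, if $q$ is the order of an irreducible $U$-submodule of $W$, then $|U|$ and $|L/A|$ are at most $q$, and $|W|=q^d$ with $e\mid d$. As $F/U$ is generated by at most $2\log e$ elements, we get $|A:U|\le e^2(e^2)^{2\log e}\le2^{6(\log d)^2}$. Part (b) is \cite[Lemma 2.4]{YVV}, applied to a power of $g$ of prime order.
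\end{proof}

\section{Proof of Theorem A}

We treat separately the primes $r$ with $|\Omega_r(G)|=1$ and those with $|\Omega_r(G)|>1$. For the former, counting characters is enough.

\begin{lemma}\label{unique}
Let $G$ be $\pi$-solvable, and let $\Theta$ be the set of primes $r\in\rho_\pi(G)$ such that $|\Omega_r(G)|=1$. Then $|\Theta|\le2\sigma_\pi(G)$.
\end{lemma}

\begin{proof}
Write $C=\norm GK$. We first prove the following claim. \emph{Suppose that $\Omega_r(G)=\{J_r\}$ for every $r\in\pi$. Let $\nu$ be a linear character of $C$ whose restriction to $C\cap J_r$ extends to a character $\nu_r$ of $J_r$, for every $r\in\pi$. Then $\nu$ extends to $G$.}

We may assume $G\ne K$, so that $G$ is generated by the $J_r$, and we argue by induction on $|G|$. Let $X$ be minimal normal in $G$. If $X$ is a $\pi'$-group, set $\lambda=\nu_X$. This character is invariant in every $J_r$, hence in $G$. Either $X$ is perfect and $\lambda$ is principal, or $X$ is a $t$-group and $\lambda$ extends to $K$, which contains a Sylow $t$-subgroup of $G$. So $\lambda$ extends to $G$. If $X$ is a $t$-group with $t\in\pi$, set $\lambda=(\nu_t)_X$. For $r\ne t$ the subgroup $\cent XK\le C$ normalizes $J_r$, hence centralizes it. Thus $\cent XK=\cent X{J_r}$, so $[X,K]=[X,J_r]$ and $\lambda$ is $J_r$-invariant. Since $\lambda$ extends to $J_t$, it again extends to $G$.

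In both cases, divide $\nu$ and the $\nu_r$ by the restrictions of an extension of $\lambda$ to $G$. Then $\nu$ is trivial on $C\cap X$, and each $\nu_r$ is trivial on $J_r\cap X$. The hypotheses now pass to $G/X$, and the claim follows.

We return to the lemma. For $\Sigma\sbs\Theta$, let $J_\Sigma$ be the unique member of $\Omega_\Sigma(G)$, and set $M_\Sigma=C\cap J_\Sigma'$. As $C$ normalizes $J_\Sigma$, we have $M_\Sigma\trianglelefteq C$. The Frattini argument, applied to the normal subgroup $KJ_\Sigma'$ of $\norm G{J_\Sigma}$, gives $\norm G{J_\Sigma}=CJ_\Sigma'$. Hence $n_\Sigma(G)=|\irr{C/M_\Sigma}|$. In particular $M_r>M_\emptyset=K'$ for every $r\in\Theta$, because $r\in\rho_\pi(G)$.

Let $\Sigma\ne\emptyset$, and set $M=\prod_{r\in\Sigma}M_r\le M_\Sigma$ and $C_0=C\cap J_\Sigma$. The Sylow subgroups $(C\cap J_r)/K$ of $C_0/K$ are normal, so $K$ has a nilpotent complement in $C_0$. Since $(C\cap J_r)'\le M_r$, it follows that $C_0/M$ is abelian. By the claim, applied to $J_\Sigma$, every linear character of $C_0/M$ extends to $J_\Sigma$ and is therefore trivial on $M_\Sigma$. Thus $M_\Sigma=M$.

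Consequently, $n_\Sigma(G)$ is the number of $\xi\in\irr{C/K'}$ such that $M_r\le\ker\xi$ for all $r\in\Sigma$. By inclusion-exclusion, for each $\xi\in\irr{C/K'}$ there is $\chi\in\irrp G$ with
\[
\pi(\chi(1))\cap\Theta=\{r\in\Theta\mid M_r\not\le\ker\xi\}.
\]
Choose $\xi$ with probability $\xi(1)^2/|C:K'|$. Then $M_r\le\ker\xi$ has probability $1/|M_r:K'|\le1/2$, so for some $\xi$ the set above has at least $|\Theta|/2$ elements.
\end{proof}

For the other primes we need a result on linear groups. Let $W$ be an $H$-module over a prime field. An \emph{admissible family} in $W$ consists of a transitive $H$-set $\Omega$ with $|\Omega|>1$ and subspaces $Y_\omega$ ($\omega\in\Omega$) with the following two properties:
\begin{enumerate}[(A1)]
\item $Y_{\omega g}=Y_\omega g$ for all $\omega\in\Omega$ and $g\in H$;
\item for all $\omega_1,\omega_2\in\Omega$, some $g\in H$ takes $\omega_1$ to $\omega_2$ and centralizes $Y_{\omega_1}\cap Y_{\omega_2}$.
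\end{enumerate}
Given such a family, we denote by $m(v)$ the number of $\omega\in\Omega$ with $v\in Y_\omega$. It is essential that the random vector in the next lemma does not depend on the family.

\begin{lemma}\label{key}
There exist a constant $a\ge1$ and numbers $\varepsilon_0,\varepsilon_1,\ldots$ in $(0,1/2]$, with finite sum, having the following property. If a solvable group $H$ of Fitting height $h$ acts faithfully and irreducibly on $W$, then there is a random vector $v\in W$ such that $\Prob(v\ne0)\ge1/2$ and
\[
\Prob(m(v)=1)\le a\,\Prob(m(v)=0)+\varepsilon_h
\]
for every admissible family in $W$.
\end{lemma}

\begin{proof}
Set $\beta=4^8$ and $a=2\beta$, and let $h_0$ be a sufficiently large absolute constant. We take $\varepsilon_h=1/2$ for $h<h_0$, and $\varepsilon_h=100\beta/h^2$ for $h\ge h_0$. If $h<h_0$, let $v$ be either $0$ or a fixed nonzero vector, each with probability $1/2$; this works because $m(0)>1$. So we assume $h\ge h_0$.

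Write $W=W_1\oplus\cdots\oplus W_n$, where $H$ permutes the \emph{blocks} $W_i$ transitively and the stabilizer of $W_1$ induces a primitive group $L$ on it. Let $T$ be the kernel of the action on the blocks, and let $q$, $d$, $U$, $A$ be given by Lemma~\ref{primitive} for $L$. Set $w=|W_1|=q^d$ and $\ell=\log(nd)$. We have $\ell\ge1$, as otherwise $H$ is metacyclic.

The group $H/T$ embeds in an iterated wreath product of solvable primitive permutation groups, whose degrees have product $n$. A solvable primitive group of degree $k$ is affine, so its order is at most $k^{1+\log k}$. The product of the orders of these primitive groups is therefore at most $2^{2\ell^2}$. Hence $H/T$ has exponent at most $2^{2\ell^2}$ and Fitting height at most $2\ell^2$. As $h(T)\le h(L)\le2+6\ell^2$, we obtain
\begin{equation}\label{height}
h\le10\ell^2.
\end{equation}
In particular, $\ell$ is as large as we wish if $h_0$ is large enough.

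For $g\in H$, let $s(g)$ be the number of blocks that are not centralized by $g$. A cycle of $g$ on $k\ge2$ blocks contributes a factor at least $w^{k-1}$ to $|W:\cent Wg|$. A block which is stabilized but not centralized contributes at least $w^{1/4}$. So $|W:\cent Wg|\ge w^{s(g)/4}$. The subspaces of an admissible family all have the same order, and therefore
\begin{equation}\label{codim}
|W:Y_\omega|\ge w^{s(g)/8}\quad\text{for every $\omega\in\Omega$ and every $g$ as in (A2).}
\end{equation}

Suppose first that $d\ge100\ell^2$. In this case we let $v$ be uniform in $W$. Given an admissible family, fix $\omega_1$ and choose an element $g$ as in (A2) for each $\omega_2$. Let $s\ge1$ be the largest value of $s(g)$ among these $|\Omega|$ elements. An element with $s(g)\le s$ is determined by a list of $s$ blocks, their images and the maps induced on them. Hence $|\Omega|\le(n^2|L|)^s\le q^{10\ell^2s}$, and \eqref{codim} yields
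\[
\Prob(m(v)>0)\le q^{10\ell^2s-ds/8}\le1/2.
\]
The required inequality follows.

From now on $d<100\ell^2$, so that $\log n\ge\ell/2$. For $k\ge1$, define a distribution $\mu_k$ on $W$ by choosing $k$ blocks independently and uniformly, and then a uniform vector in their sum. The main point is the following.

\smallskip
\noindent{\bf Claim.} \emph{Let $k\ge100\ell^2$ be an integer with $k^4\le n$, and fix an admissible family. If $m(u)=1$ for some vector $u$ lying in a sum of at most $k$ blocks, then $m(v)=0$ with probability at least $1/2$ under $\mu_{k^4}$.}
\smallskip

Let $u\in Y_{\omega_0}$. Then $H_u\le H_{\omega_0}$, so there is an $H$-equivariant map from the orbit $uH$ onto $\Omega$. We draw three consequences. First,
\begin{equation}\label{size}
|\Omega|\le|uH|\le(nw)^k\le w^{k(1+\ell)}.
\end{equation}

Second, $T$ has few orbits on $\Omega$. Let $M$ be the subgroup stabilizing each block in which $u$ has a nonzero component, and let $M_0$ be the subgroup centralizing these blocks. Then $T\le M$, $|H:M|\le n^k$ and $M_0\le H_{\omega_0}$. As $M/M_0$ embeds in $L^k$, the group $M/TM_0$ has a normal series whose factors are sections of $U^k$, $(A/U)^k$ and $(L/A)^k$. The first and third factors are abelian groups on $k$ generators, of exponent at most $2^{2\ell^2}$. Hence the number of $T$-orbits on $\Omega$ is
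\begin{equation}\label{types}
|H:TH_{\omega_0}|\le n^k\,2^{10\ell^2k}\le2^{k^2}.
\end{equation}

Third, the $Y_\omega$ have large codimension. Let $\overline\Omega$ be a primitive quotient of $\Omega$ with more than one point, and take $g$ as in (A2) for two points with different images in $\overline\Omega$. Then $g$ acts on $\overline\Omega$ as a nontrivial affine map. It thus moves at least half of the points of $\overline\Omega$, and so at least half of the vectors in $uH$. On the other hand, $g$ fixes a vector if it centralizes all blocks where that vector has a nonzero component. By transitivity on the blocks, the proportion of $uH$ moved by $g$ is at most $k\,s(g)/n$. Thus $s(g)\ge n/(2k)$, and \eqref{codim} gives
\begin{equation}\label{large}
\log_w|W:Y_\omega|\ge\frac n{16k}.
\end{equation}

Now choose the $k^4$ blocks one at a time, and let $Z_i$ be the sum of the first $i$ of them. Fix $\omega$ and set $x_i=\log_w|Z_i+Y_\omega:Y_\omega|$. Each increment $x_{i+1}-x_i$ lies in $[0,1]$. Suppose that $x_i<k^2$. Since $k^2\le n/(32k)$, we get $\log_w|W:Z_i+Y_\omega|\ge n/(32k)$ from \eqref{large}. The images of the $n$ blocks generate $W/(Z_i+Y_\omega)$, so the conditional expectation of $x_{i+1}-x_i$ is at least $1/(32k)$. As $2^{-y}\le1-y/2$ on $[0,1]$, that of $2^{-(x_{i+1}-x_i)}$ is at most $1-1/(64k)$. By induction on $i$,
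\[
\Exp\bigl(2^{-x_i}\mathbf 1_{\{x_i<k^2\}}\bigr)\le\Bigl(1-\frac1{64k}\Bigr)^i,
\quad\text{whence}\quad
\Prob(x_{k^4}<k^2)\le2^{k^2}\exp(-k^3/64).
\]
The group $T$ stabilizes $Z_{k^4}$, so the event $x_{k^4}<k^2$ depends only on the $T$-orbit of $\omega$. By \eqref{types}, the probability that it occurs for some $\omega$ is at most $4^{k^2}\exp(-k^3/64)$, which is less than $1/4$ because $k\ge100$. If it occurs for no $\omega$, then by \eqref{size} a uniform vector of $Z_{k^4}$ lies in some $Y_\omega$ with probability at most $w^{k(1+\ell)-k^2}\le1/4$. The Claim is proved.

Set $k_1=\lceil100\ell^2\rceil$ and $k_{j+1}=k_j^4$, and let $b$ be maximal with $k_b\le n$. As $\ell$ is large, we have $b\ge1$ and $4^b>\log n/\log k_1\ge\sqrt\ell$. We choose $j\in\{1,\ldots,b\}$ with probability $p_j$ proportional to $\beta^{-j}$, and then $v$ according to $\mu_{k_j}$. Clearly $\Prob(v\ne0)\ge1/2$. For $j<b$, the Claim gives
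\[
p_j\,\mu_{k_j}(m=1)\le2\beta\,p_{j+1}\,\mu_{k_{j+1}}(m=0).
\]
Also, $p_b\le\beta^{1-b}\le\beta\ell^{-4}\le\varepsilon_h$ by \eqref{height}. Summing over $j$ completes the proof.
\end{proof}

With the constants of Lemma~\ref{key}, we define
\[
c_0=\frac1{1+a},\qquad c_{h+1}=(1-\varepsilon_h)\,c_h.
\]
This sequence decreases to a limit $c>0$, and $c_0\le1/2$.

Let $S$ be $\pi$-solvable with Hall $\pi'$-subgroup $K$, and let $V$ be an $S$-module over $\GF t$, where $t\in\pi$. For a $t'$-subgroup $J$ of $S$, the element $e_J=|J|^{-1}\sum_{x\in J}x$ acts as the projection of $V$ onto $\cent VJ$ along $[V,J]$. Let $r\in\pi\setminus\{t\}$. We say that $r$ is \emph{active} on an $\norm SK$-invariant subspace $B$ if some member of $\Omega_r(S)$ does not centralize $B$; by Lemma~\ref{hall}(a), none of them does in that case. For $v\in\cent VK$ we set
\[
f_r(S,v)=\begin{cases}
1&\text{if no member of $\Omega_r(S)$ fixes $v$,}\\
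0&\text{if exactly one member of $\Omega_r(S)$ fixes $v$,}\\
c_{h_r(S_v)}&\text{otherwise.}
\end{cases}
\]
In the first case $r$ divides $|S:S_v|$. In the third, $|\Omega_r(S_v)|>1$, so $r$ may still be obtained from a character of $S_v$.

\begin{lemma}\label{layer}
In the above setting, write $C=\norm SK/K$, and let $\Sigma$ be a finite subset of $\pi\setminus\{t\}$. Let $B$ be a subspace of $\cent VK$ which is invariant under $C$ and under $e_J$, for all $J\in\Omega_r(S)$ and $r\in\Sigma$. Assume that for every $r\in\Sigma$ we are given a positive integer $d_r$, and that
\begin{enumerate}[\upshape (a)]
\item $|\Omega_r(S)|>1$, or $r$ is active on $B$;
\item $h_r(S)\le d_r$;
\item $C^{[d_r-1]}$ induces a $t$-group on $\cent VK\cap[V,L_r(S)]$.
\end{enumerate}
Then there is a random vector $v\in B$ such that $\Exp f_r(S,v)\ge c_{d_r}$ for every $r\in\Sigma$.
\end{lemma}

\begin{proof}
We use induction on $|B|$. Let $\Sigma_0$ be the set of $s\in\Sigma$ such that $\Omega_s(S)$ has a single member $J_s$. If $\Sigma_0=\emptyset$, as happens when $B=0$, then $v=0$ will do by (b). So assume $\Sigma_0\ne\emptyset$.

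For $s\in\Sigma_0$, the projection $e_{J_s}$ commutes with the action of $C$. It also commutes with every $e_J$ in the statement, since $e_Je_{J_s}=e_{JJ_s}=e_{J_s}e_J$ by Lemma~\ref{hall}(d). Let $B_1$ be a nonzero common eigenspace of the $e_{J_s}$ on $B$, and let $B_2$ be the sum of the others. Then $B=B_1\oplus B_2$, and both summands are invariant under $C$ and all the $e_J$. Hence, for $v_i\in B_i$,
\begin{equation}\label{split}
\parbox{0.8\textwidth}{an element of $C$, or a member of $\Omega_r(S)$ with $r\in\Sigma$, fixes $v_1+v_2$ if and only if it fixes both $v_1$ and $v_2$.}
\end{equation}

Take an irreducible $C$-submodule $W$ of $B_1$, set $H=C/\cent CW$ and $h=h(H)$, and let $v_1\in W$ be the random vector of Lemma~\ref{key}. For each value of $v_1$, let $\Sigma(v_1)$ be the set of $r\in\Sigma$ that are active on $B_2$ and do not divide $|S:S_{v_1}|$. By Lemma~\ref{hall}(b), the hypotheses hold for $S_{v_1}$, $B_2$ and $\Sigma(v_1)$, with the same numbers $d_r$. Choose $v_2\in B_2$ according to the distribution given by induction, and set $v=v_1+v_2$. We check the conclusion for a prime $r\in\Sigma$.

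Suppose that $r$ is active on $B_2$. By \eqref{split}, $f_r(S,v)$ equals $f_r(S_{v_1},v_2)$ if $r\in\Sigma(v_1)$, and it equals $1$ otherwise. So its expectation, given $v_1$, is always at least $c_{d_r}$.

Suppose now that $r$ is not active on $B_2$, so that $v$ and $v_1$ are fixed by the same members of $\Omega_r(S)$. If $r\in\Sigma_0$, then $r$ is active on $B_1$ by (a), and hence $e_{J_r}$ vanishes on $B_1$. Thus $f_r(S,v)=1$ whenever $v_1\ne0$, and $\Exp f_r(S,v)\ge1/2\ge c_{d_r}$. We may therefore assume $|\Omega_r(S)|>1$. We may also assume that some vector of $W$ is fixed by exactly one member of $\Omega_r(S)$, for otherwise $f_r(S,v)\ge c_{d_r}$ always holds.

The normal subgroup $\cent CW$ of $C$ then fixes a point of $\Omega_r(S)$, so it acts trivially on this set. In particular $h_r(S)\le h$. By Lemma~\ref{hall}(a), the group $\norm SK\cap L_r(S)$ is transitive on $\Omega_r(S)$, so it does not centralize $W$. Thus $W\cap[V,L_r(S)]\ne0$, and $W\le[V,L_r(S)]$ by irreducibility. As $H$ has no nontrivial normal $t$-subgroup, (c) yields $h\le d_r-1$.

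Again by Lemma~\ref{hall}(a), the subspaces $\cent WJ$ for $J\in\Omega_r(S)$ form an admissible family. Writing $z=\Prob(m(v_1)=0)$, we obtain from Lemma~\ref{key}
\[
\Exp f_r(S,v)\ge z+c_h(1-z-az-\varepsilon_h)\ge c_h(1-\varepsilon_h)=c_{h+1}\ge c_{d_r},
\]
where we used $c_h(1+a)\le1$.
\end{proof}

We can now construct the required character, one chief factor at a time.

\begin{lemma}\label{descent}
Let $G$ be $\pi$-solvable, and let $\Sigma\sbs\pi$ be such that $|\Omega_r(G)|>1$ for every $r\in\Sigma$. Then there exists $\chi\in\irrp G$ with
\[
2\,|\pi(\chi(1))\cap\Sigma|\ge\sum_{r\in\Sigma}c_{h_r(G)}.
\]
\end{lemma}

\begin{proof}
We argue by induction on $|G|$, and we may assume $\Sigma\ne\emptyset$. Let $X$ be a minimal normal subgroup of $G$, set $S=G/X$, and let $\Sigma_0$ be the set of $r\in\Sigma$ with $|\Omega_r(S)|=1$. If $\Sigma_0=\emptyset$, we are done by induction and Lemma~\ref{hall}(c). So assume $\Sigma_0\ne\emptyset$. For $r\in\Sigma_0$ the members of $\Omega_r(G)$ do not contain $X$. Hence $X$ is an elementary abelian $t$-group for some $t\in\pi\setminus\Sigma_0$.

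Let $J_0\in\Omega_{\Sigma_0}(G)$. Its image is the only member of $\Omega_{\Sigma_0}(S)$, so $\norm GK$ normalizes $J_0X$. Set
\[
V=\irr X,\qquad B=\cent VK\cap[V,J_0],
\]
and note that $\cent VK=\cent V{J_0}\oplus B$. We check that Lemma~\ref{layer} applies to $S$, $V$, $B$ and $\Sigma\setminus\{t\}$, with $d_r=h_r(G)$. The subspace $B$ is invariant under $\norm GK$. It is invariant under the relevant $e_J$ because they commute with $e_{J_0}$ on $V$, by Lemma~\ref{hall}(d) applied in $S$. Condition (b) is Lemma~\ref{hall}(c).

For (a), let $r\in\Sigma_0$ and $J\in\Omega_r(G)$. All members of $\Omega_r(G)$ lie in $JX$, so they are conjugate under $\norm{JX}K=\norm JK\cent XK$. As there are at least two of them, $\cent XK\ne\cent XJ$. Hence $\cent VK\ne\cent VJ$. Since $J\le J_0X$ centralizes $\cent V{J_0}$, it follows that $r$ is active on $B$.

For (c), let $r\in\Sigma\setminus\{t\}$, set $L=L_r(G)$, and let $Q$ be the group induced by $\norm GK$ on $\Omega_r(G)$. An element of $X$ that normalizes a $t'$-subgroup centralizes it. So the image of $\cent XK$ in $Q$ is $\cent XK/\cent XL$, and this is an abelian normal $t$-subgroup of $Q$. The normal subgroup $Q^{[d_r-1]}$ is nilpotent, and therefore induces a $t$-group on it. Now $\cent VK\cap[V,L]$ consists of the $K$-invariant characters of $X$ that are trivial on $\cent XL$. Restriction identifies it with the dual of $\cent XK/\cent XL$, and (c) follows.

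By Lemma~\ref{layer} and linearity of expectation, there exists $\lambda\in B$ such that
\begin{equation}\label{choice}
\sum_{r\in\Sigma\setminus\{t\}}f_r(S,\lambda)\ge\sum_{r\in\Sigma\setminus\{t\}}c_{h_r(G)}.
\end{equation}
If $\lambda$ is principal, then \eqref{choice} and $h_t(S)\le h_t(G)$ give $\sum_{r\in\Sigma\setminus\Sigma_0}c_{h_r(S)}\ge\sum_{r\in\Sigma}c_{h_r(G)}$. In this case we conclude by applying induction to $S$ and $\Sigma\setminus\Sigma_0$.

Assume then that $\lambda$ is nonprincipal, and set $I=I_G(\lambda)$. Let $\Sigma_1$ be the set of primes in $\Sigma\setminus\{t\}$ that divide $|G:I|$, and let $\Sigma_2$ be the set of the remaining $r\in\Sigma\setminus\{t\}$ for which $|\Omega_r(I/X)|>1$. As $J_0$ does not fix $\lambda$, Lemma~\ref{hall}(b) and (d) show that some prime of $\Sigma_0$ lies in $\Sigma_1$. In particular $\Sigma_1\ne\emptyset$.

The character $\lambda\in[V,J_0]$ is trivial on $\cent X{J_0}=X\cap\norm G{J_0}$, so it extends to its inertia subgroup in $X\norm G{J_0}$. By the Frattini argument, $X\norm G{J_0}=\norm G{J_0X}$, which contains $\norm GK$. Thus Lemma~\ref{transfer} applies to $\lambda$. Let $\xi\in\irrp{I/X}$ be given by induction for the set $\Sigma_2$, and let $\chi\in\irrp G$ be the corresponding character of Lemma~\ref{transfer}. Then
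\[
2\,|\pi(\chi(1))\cap\Sigma|\ge2|\Sigma_1|+\sum_{r\in\Sigma_2}c_{h_r(I/X)}\ge1+\sum_{r\in\Sigma\setminus\{t\}}f_r(S,\lambda).
\]
Since $1\ge c_{h_t(G)}$, the conclusion follows from \eqref{choice}.
\end{proof}

Theorem~A is now immediate, in the following form.

\begin{theorem}
If $G$ is a $\pi$-solvable group, then $|\rho_\pi(G)|\le(2+2/c)\,\sigma_\pi(G)$.
\end{theorem}

\begin{proof}
Let $\Sigma$ be the set of all $r\in\pi$ with $|\Omega_r(G)|>1$. Lemma~\ref{descent} gives $c\,|\Sigma|\le2\sigma_\pi(G)$, and Lemma~\ref{unique} gives $|\rho_\pi(G)\setminus\Sigma|\le2\sigma_\pi(G)$.
\end{proof}

\begin{proof}[Proof of Corollary B]
Set $\pi=\pi(|G|)$, so that the semidirect product $GA$ is $\pi$-solvable. A character in $\irrp{GA}$ restricts irreducibly to $G$, and every $A$-invariant irreducible character of $G$ extends to $GA$. The degrees in the statement are therefore those of the characters in $\irrp{GA}$, and Theorem~A applies.
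\end{proof}

\section{Proof of Theorem C}

In a $\pi$-solvable group, any two subgroups of $\pi$-index have conjugates whose intersection has $\pi$-index. This can fail for two parabolic subgroups of a linear group. We use one such failure for each pair of primes that we wish to keep apart.

\begin{proof}[Proof of Theorem C]
Let $k\ge2$ be minimal such that $q$ divides $(p^k-1)/(p-1)$, and set $S={\rm SL}_{k+1}(p)$. Let $P$ be a Sylow $p$-subgroup of $S$, and let $M_1$ and $M_2$ be the stabilizers of the point and of the hyperplane fixed by $P$. Their common index $1+p(p^k-1)/(p-1)$ is prime to $pq$, whereas $|M_1:M_1\cap M_2|=(p^k-1)/(p-1)$ is divisible by $q$.

Let $E_1$ and $E_2$ be the irreducible $S$-modules over $\GF p$ whose highest weights are $p-1$ times the first and the last fundamental weight. By highest weight theory (see \cite[\S\S12--13]{St}), $\cent{E_i}P$ is one-dimensional, spanned by a highest weight vector. The stabilizer of this line is $M_i$, and $M_i$ centralizes it because the weight is a multiple of $p-1$. (For $p=2$, these are just the natural module and its dual.)

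Given $n\ge2$, choose distinct primes $r_1,\ldots,r_n$ not dividing $|S|$. Let $F_i$ be a finite field of characteristic $p$ whose multiplicative group has a subgroup $R_i$ of order $r_i$. For every pair $e=\{i,j\}$ with $1\le i<j\le n$, take a copy $S_e$ of $S$, acting on a copy $E_{e,i}$ of $E_1$ and on a copy $E_{e,j}$ of $E_2$. With tensor products over $\GF p$, define
\[
H=\prod_iR_i\times\prod_eS_e,\qquad V_i=F_i\otimes\bigotimes_{e\ni i}E_{e,i},\qquad V=V_1\oplus\cdots\oplus V_n.
\]
The factors of $H$ that are not involved in $V_i$ act trivially on it. Let $G=X\rtimes H$, where $X$ is the dual of $V$. The character degrees of $G$ are the numbers $|H:H_v|\,\xi(1)$, for $v\in V$ and $\xi\in\irr{H_v}$.

Suppose that $p\nmid|H:H_v|$. Up to conjugation, $v$ is fixed by the product of the copies of $P$. Its component in $V_i$ is then the tensor product of some $a_i\in F_i$ with highest weight vectors. Set $\Delta=\{i\mid a_i\ne0\}$. A nonzero pure tensor determines the lines spanned by its factors, so
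\[
H_v=\prod_{i\notin\Delta}R_i\times\prod_eT_e,
\]
where $T_e$ is $S_e$, a copy of $M_1$ or $M_2$, or a copy of $M_1\cap M_2$, according as $|e\cap\Delta|$ is $0$, $1$ or $2$. Hence $|H:H_v|$ is a $\pi$-number if and only if $|\Delta|\le1$.

Every prime divisor of $\xi(1)$ divides $|S|$. So a $\pi$-degree of $G$ is divisible by at most one of the $r_i$, and its other prime divisors lie in $\pi(|S|)\setminus\{p,q\}$. This gives $\sigma_\pi(G)\le b$, where $b=|\pi(|S|)|-1$. On the other hand, taking $\Delta=\{i\}$ and $\xi$ principal shows that $r_i\in\rho_\pi(G)$ for every $i$. Finally, for $p=2$ and $q=3$ we have $S={\rm SL}_3(2)$, of order $2^3\cdot3\cdot7$, and $b=2$.
\end{proof}

\end{document}
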